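\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\arc}{{\frown}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\re}{\mathrm{re}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\scf}{\mathbf{scf}(U)}

\title[Antipode of an arbitrary supercharacter]{The antipode of an arbitrary supercharacter of the unitriangular group}
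\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the antipode of every supercharacter in the Hopf monoid of superclass functions of the unitriangular groups over $\FF_q$. Baker-Jarvis, Bergeron and Thiem had treated the case of one arc. Up to a sign given by the number of atomic factors, each coefficient is a polynomial in $q-4$ with nonnegative integer coefficients. We give a positive formula for it and determine when it is nonzero. The result is cancellation free for all $q\ge4$, both in the Hopf monoid and in the Hopf algebra of symmetric functions in noncommuting variables. In the Hopf monoid the bound $4$ is sharp. We also give a positive rule for all restriction coefficients of supercharacters.
\end{abstract}

\maketitle

\section{Introduction}

The superclass functions of the unitriangular groups over $\FF_q$, under inflation and restriction, give a realization of the Hopf algebra $\Pi$ of symmetric functions in noncommuting variables \cite{AIM,BeT}. Aguiar, Bergeron and Thiem \cite{ABT} lifted this structure to a Hopf monoid $\scf$. In both settings the supercharacters form a basis that depends on $q$. This paper determines the antipode in that basis.

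The supercharacters of these groups are due to Andr\'e \cite{An} and Yan \cite{Ya}, and the general notion to Diaconis and Isaacs \cite{DI}. We mostly use the integer valued coarsening of \cite{BeT}, whose supercharacters $\chi^{(\tau,\lambda)}$ are indexed by a linear order $\tau$ and a set partition $\lambda$. The original theory is treated at the end.

The antipode is well understood in other bases. Lauve and Mastnak \cite{LM} computed it on the power sums of $\Pi$. Baker-Jarvis, Bergeron and Thiem \cite{BBT} found cancellation free formulas in $\scf$ for the power sums and for the superclass characteristic functions. Benedetti and Bergeron \cite{BB} treated a general class of linearized Hopf monoids, in which each component of the coproduct of a basis element has at most one term. The supercharacter basis is not of this kind. For it, \cite[Section 6]{BBT} proves a triangularity property and gives a formula when $\lambda$ is the single arc from the first element to the last.

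One obstacle to going further is the coproduct itself. Thiem \cite{Th} gave an iterative algorithm for restricting supercharacters (see also \cite{TV}), and Lewis and Thiem \cite{LT} characterized the nonzero coefficients by matchings. Bragg and Thiem \cite{BrT} computed the coefficients for rainbows and some related set partitions. The general problem is recorded as open in \cite{And,BrT,LT}.

Section~\ref{sec:coproduct} expresses every restriction coefficient as a sum of monomials in $q$ and $q-1$. Section~\ref{sec:antipode} uses this rule to prove our main result, Theorem~\ref{thm:main}: for every $\lambda$,
\[
S(\chi^{(\tau,\lambda)})=\sum_{(\phi,\mu)}(-1)^{\at(\phi,\mu)}\,c_{\phi,\mu}(q)\,\chi^{(\phi,\mu)},
\qquad c_{\phi,\mu}\in\ZZ_{\ge0}[q-4],\quad c_{\phi,\mu}(4)>0 .
\]
Here $\at$ counts atomic factors, the pairs $(\phi,\mu)$ are described by three combinatorial conditions, and $c_{\phi,\mu}$ is a product of explicit path sums whose weights are nonnegative for $q\ge4$. Proposition~\ref{prop:sharp} shows that no smaller real number can replace $4$. In particular, the formula remains valid for $q=2$ and $q=3$, but the sign rule is false there. Section~\ref{sec:Pi} passes to $\Pi$, where we do not know whether the sign rule extends to these two values. Section~\ref{sec:labels} covers the supercharacters of Andr\'e and Yan.

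Two ingredients have precedents. Factoring restriction through an intermediate stage is the strategy of \cite{BrT,TV}. We do it by Gaussian elimination on a random matrix, with transition probabilities of the kind familiar from random walks on Hecke algebras \cite{Bu}. The positivity argument is modelled on the induction in the Lov\'asz local lemma \cite{EL,Sh}. The same constant $4$ appears in a positivity criterion for determinants of Katkova and Vishnyakova \cite{KV}.

\section{Preliminaries}

Our conventions agree with \cite{BBT}, and we refer to \cite{AM} for Hopf monoids. Throughout, $t=q-1$, and a \emph{monomial} is a product $t^aq^b$ with $a,b\ge0$. We write $\one(\cdot)$ for the indicator of a statement.

\subsection{Set partitions, atoms and runs}

Let $L[K]$ be the set of linear orders on a finite set $K$, written as words. For $\phi\in L[K]$, a \emph{set partition} $\mu\in\cS^\phi$ is a set of arcs $i\arc j$, with $i$ before $j$ in $\phi$, in which no two arcs have the same left endpoint or the same right endpoint. If $i\arc j\in\mu$, we write $\mu(i)=j$ and $\mu^*(j)=i$. We put $\mu(i)=i$ if no arc starts at $i$, and $\mu^*(j)=j$ if no arc ends at $j$. Let $\re(\mu)$ be the set of right endpoints of $\mu$, and let $\mu_J$ be the set of arcs with both endpoints in $J$.

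Cut the word $\phi$ at every gap over which no arc of $\mu$ passes. The underlying sets of the pieces are the \emph{atoms} of $(\phi,\mu)$, and $\at(\phi,\mu)$ is their number.

By relabelling, we take $K=[n]$ with $n\ge1$ and let $\tau$ be its usual order. Cutting $\phi\in L[K]$ at its descents gives the \emph{runs} of $\phi$, which we also regard as sets. For example, $\phi=245136$ has runs $\{2,4,5\}$ and $\{1,3,6\}$. With $\mu=\{2\arc5,\,3\arc6\}$ the atoms are $\{2,4,5\}$, $\{1\}$ and $\{3,6\}$.

\subsection{Supercharacters and matrix orbits}

Let $U^\phi$ be the group of unipotent matrices over $\FF_q$ that are upper triangular with respect to $\phi$. Its supercharacters are the $\chi^{(\phi,\mu)}$ with $\mu\in\cS^\phi$. For $J\subseteq K$ and $\phi=\tau|_J$ we write $U_J$, $\cS_J$ and $\chi_J^\mu$, and we put $\chi^\lambda=\chi^\lambda_K$. The degrees are
\begin{equation}\label{eq:degree}
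\chi_J^\mu(1)=t^{|\mu|}\prod_{k\in J}q^{\#\{j\in J\,\mid\, j<k<\mu(j)\}}.
\end{equation}
Let $E_\eta$ be the matrix with entry $1$ at $(j,k)$ for $j\arc k\in\eta$, and $0$ elsewhere. The matrices $1+E_\eta$ represent the superclasses, and the character formula \cite[Section 2.2]{BBT} can be written as
\begin{equation}\label{eq:values}
\chi^\lambda(1+E_\eta)=\chi^\lambda(1)\prod_{j\arc k\in\eta}y_\lambda(j,k).
\end{equation}
Here $y_\lambda(j,k)=0$ if $\lambda(j)>k$ or $\lambda^*(k)<j$, and otherwise
\[
y_\lambda(j,k)=(-1/t)^{\one(j\arc k\in\lambda)}\,q^{-\#\{i\arc l\in\lambda\,\mid\, i<j,\ k<l\}}.
\]

We also need the description by orbits. It is stated in transposed form in \cite[Section 2.3]{BrT}, following \cite{DI}. Let $B_J$ be the group of invertible \emph{lower} triangular matrices indexed by $J$, and let $B=B_K$. Write $X^+$ for the strictly upper triangular part of a matrix $X$. The group $B\times B$ acts on the strictly upper triangular matrices by $X\mapsto(gXh^{-1})^+$. Each orbit contains exactly one $E_\lambda$, and we call $\lambda$ the \emph{type} of its elements. If $\vartheta$ is a nontrivial additive character of $\FF_q$ and $X$ is a uniformly random matrix of type $\lambda$, then
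\begin{equation}\label{eq:orbit}
\chi^\lambda(u)=\chi^\lambda(1)\;\EE\,\vartheta\Big(\sum_{j<k}X_{jk}u_{jk}\Big)\qquad\text{for }u\in U_K.
\end{equation}

\subsection{The Hopf monoid}

The space $\scf[K]$ has basis $\chi^{(\phi,\mu)}$, for $\phi\in L[K]$ and $\mu\in\cS^\phi$. The product $\nabla$ is given by
\[
\chi^{(\phi,\mu)}\chi^{(\psi,\eta)}=\chi^{(\phi\psi,\,\mu\cup\eta)}.
\]
For a set composition $(J_1,\dots,J_\ell)\models K$ into nonempty blocks, $\Delta_{J_1,\dots,J_\ell}(\chi^\lambda)$ is the restriction of $\chi^\lambda$ to $U_{J_1}\times\cdots\times U_{J_\ell}$. The antipode is given by Takeuchi's formula
\begin{equation}\label{eq:takeuchi}
S=\sum_{(J_1,\dots,J_\ell)\models K}(-1)^\ell\,\nabla_{J_1,\dots,J_\ell}\circ\Delta_{J_1,\dots,J_\ell}.
\end{equation}

\section{Coproduct on the supercharacter basis}\label{sec:coproduct}

Fix $\lambda\in\cS_K$. By \eqref{eq:orbit}, restricting $\chi^\lambda$ amounts to finding the type of a principal submatrix of a random matrix. We delete the unwanted rows first and the unwanted columns second, and record the intermediate type.

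\subsection{Lifts of set partitions}

For $j\in K$, let
\[
O_j=\{l\mid i\arc l\in\lambda,\ i<j<l\},\qquad \delta_j=\one(\lambda(j)>j),\qquad D_j=t^{\delta_j}q^{|O_j|},
\]
so that $\chi^\lambda(1)=\prod_{j\in K}D_j$. For $T\subseteq K$, the \emph{$T$-options} of $j$ are $\lambda(j)$ and the elements of $O_j\setminus T$ that exceed $\lambda(j)$. The weight of a $T$-option $p$ is
\[
\rho_j(T,p)=t^{\delta_j+\one(p>\lambda(j))}\,q^{\#\{l\in O_j\setminus T\,\mid\, l<p\}}.
\]
Since $q^a+tq^a=q^{a+1}$, these weights telescope. For every $v>\lambda(j)$,
\begin{equation}\label{eq:telescope}
\sum_{T\text{-options }p<v}\rho_j(T,p)=t^{\delta_j}q^{\#\{l\in O_j\setminus T\,\mid\, l<v\}}.
\end{equation}

Let $J\subseteq K$ and $\mu\in\cS_J$. A \emph{lift} of $(J,\mu)$ is a set partition $\nu\in\cS_K$ whose left endpoints lie in $J$, such that for all $j\in J$:
\begin{enumerate}
\item[(L1)] $\nu(j)\in O_j\cup\{\lambda(j)\}$ and $\nu(j)\ge\lambda(j)$;
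\item[(L2)] $\nu(j)\ge\mu(j)$;
\item[(L3)] if $j\arc k\in\nu$ and $k\in J$, then $i\arc k\in\mu$ for some $i\le j$.
\end{enumerate}
Let $T_j(\nu)=\{\nu(i)\mid i<j<\nu(i)\}$. Condition (L1) says that each $\nu(j)$ is a $T_j(\nu)$-option of $j$, and it implies $T_j(\nu)\subseteq O_j$. Define
\[
\inv(\mu,\nu)=\#\{(i,j)\in J\times J\mid i<j,\ \mu(j)<\mu(i)<\nu(j)\}
\]
and
\begin{equation}\label{eq:weight}
\wt(\nu)=t^{-|\mu\cap\nu|}\,q^{\inv(\mu,\nu)}\prod_{j\in J}\rho_j\big(T_j(\nu),\nu(j)\big).
\end{equation}
This is a monomial, because the factor indexed by $j$ is divisible by $t$ whenever $j$ starts an arc of $\nu$. Finally, let
\[
r(J,\mu)=\sum_{\nu\text{ a lift of }(J,\mu)}\wt(\nu).
\]

\begin{example}
Let $\lambda=\{1\arc5,\,2\arc4\}$, $J=\{2,3,4\}$ and $\mu=\{2\arc4\}$. The lifts are
\[
\{2\arc4\},\quad\{2\arc4,\,3\arc5\},\quad\{2\arc4,\,4\arc5\},\quad\{2\arc5\},\quad\{2\arc5,\,3\arc4\}.
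\]
Their weights are $1$, $tq$, $t$, $t^2$ and $t^3$, so $r(J,\mu)=q(q^2-q+1)$.
\end{example}

\subsection{The restriction rule}

Let $\pi$ be the diagonal matrix with $\pi_{jj}=\one(j\in J)$. The following lemma describes the deletion of rows.

\begin{lemma}\label{lem:rows}
Let $g$ be uniform in $B$. The possible types of $(\pi gE_\lambda)^+$ are the $\nu\in\cS_K$ with left endpoints in $J$ that satisfy \textup{(L1)}. Such a $\nu$ has probability
\[
\prod_{j\in J}(t/q)^{\one(\nu(j)>\lambda(j))}\,q^{-\#\{l\in O_j\setminus T_j(\nu)\,\mid\, l>\nu(j)\}}.
\]
\end{lemma}

\begin{proof}
The rows of $(\pi gE_\lambda)^+$ are independent, and those outside $J$ vanish. Row $j\in J$ has independent uniform entries in the columns of $O_j$, a nonzero entry in column $\lambda(j)$ if $\delta_j=1$, and zeros elsewhere.

We reduce the rows in increasing order. Suppose that each row $i<j$ either is zero or has its last nonzero entry in column $\nu(i)$, and that these columns are distinct. Subtract multiples of these rows from row $j$ to clear the columns of $T_j(\nu)$, working from right to left, and discard the entries in columns $\le j$. This is an instance of the action of $B$.

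The multipliers depend only on the earlier rows and on the entries of row $j$ in the columns of $T_j(\nu)$. To the right of column $j$, the earlier rows are supported in $O_j$. Hence, given the earlier rows, the entries of the reduced row in $O_j\setminus T_j(\nu)$ are still independent and uniform. The entry in column $\lambda(j)$ is unchanged, and all other entries vanish. Let $\nu(j)$ be the column of the last nonzero entry, or $j$ if the row is zero. Then $\nu(j)$ is a $T_j(\nu)$-option, and its conditional probability is the factor in the statement.

The fully reduced matrix equals $E_\nu h$, where $h\in B$ is obtained from the identity by replacing row $\nu(j)$ with the reduced row $j$, for each left endpoint $j$ of $\nu$. So it has type $\nu$.
\end{proof}

\begin{theorem}\label{thm:coproduct}
For every $J\subseteq K$,
\begin{equation}\label{eq:restriction}
\Res^{U_K}_{U_J}(\chi^\lambda)=\Big(\prod_{j\notin J}D_j\Big)\sum_{\mu\in\cS_J}r(J,\mu)\,\chi_J^\mu .
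\end{equation}
For every $(J_1,\dots,J_\ell)\models K$,
\begin{equation}\label{eq:coproduct}
\Delta_{J_1,\dots,J_\ell}(\chi^\lambda)=\bigotimes_{i=1}^{\ell}\Big(\sum_{\mu\in\cS_{J_i}}r(J_i,\mu)\,\chi_{J_i}^\mu\Big).
\end{equation}
\end{theorem}

\begin{proof}
Let $g,h\in B$ be independent and uniform. Then $X=(gE_\lambda h)^+$ is uniform of type $\lambda$. The law of its principal submatrix $X_J$ is invariant under $B_J\times B_J$, so $X_J$ is uniform given its type. By \eqref{eq:orbit}, the coefficient of $\chi_J^\mu$ in the restriction is
\begin{equation}\label{eq:probability}
\frac{\chi^\lambda(1)}{\chi^\mu_J(1)}\,\Pr(X_J\text{ has type }\mu).
\end{equation}

The matrices $X_J$ and $\pi X\pi$ have the same type. Condition on $g$, and write $(\pi gE_\lambda)^+=(g'E_\nu h')^+$ with $g',h'\in B$. Then $\pi X\pi=(g'E_\nu h'h\pi)^+$. This has the type of $(E_\nu h'h\pi)^+$, and $h'h$ is uniform in $B$. We may therefore apply Lemma~\ref{lem:rows}, reflected in the antidiagonal, with $\nu$ in place of $\lambda$. The possible types are the $\mu\in\cS_J$ that satisfy (L2) and (L3), and
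\[
\Pr(\mu\mid\nu)=\prod_{k\in J}(t/q)^{\one(\mu^*(k)<\nu^*(k))}\,q^{-\#\{j\in F_k\,\mid\, j<\mu^*(k)\}},
\]
where $F_k=\{j\in J\mid j<k<\nu(j),\ \mu(j)\le k\}$. Thus the probability in \eqref{eq:probability} is the sum of $\Pr(\nu)\Pr(\mu\mid\nu)$ over the lifts $\nu$.

Fix a lift. Lemma~\ref{lem:rows} gives
\[
\Pr(\nu)\prod_{j\in J}D_j=\prod_{j\in J}q^{|T_j(\nu)|}\rho_j\big(T_j(\nu),\nu(j)\big).
\]
By (L2), we have $|T_k(\nu)|=|F_k|+\#\{j\in J\mid j<k<\mu(j)\}$. Hence \eqref{eq:degree} gives
\[
\frac{\Pr(\mu\mid\nu)}{\chi_J^\mu(1)}\prod_{k\in J}q^{|T_k(\nu)|}
=\Pr(\mu\mid\nu)\prod_{k\in J}t^{-\one(k\in\re(\mu))}q^{|F_k|}.
\]
On the right, a column $k\notin\re(\mu)$ contributes $1$. A column $k$ with $i\arc k\in\mu$ contributes $t^{-\one(i\arc k\in\nu)}q^{\#\{j\in F_k\mid j>i\}}$. The product of these is $t^{-|\mu\cap\nu|}q^{\inv(\mu,\nu)}$. So $\nu$ contributes $\wt(\nu)\prod_{j\notin J}D_j$ to \eqref{eq:probability}, which proves \eqref{eq:restriction}.

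By \eqref{eq:values}, the restriction of $\chi^\lambda/\chi^\lambda(1)$ to $U_{J_1}\times\cdots\times U_{J_\ell}$ is the tensor product of its restrictions to the factors. Since $\chi^\lambda(1)=\prod_jD_j$, we obtain \eqref{eq:coproduct}.
\end{proof}

\begin{remark}
Conditions (L1)--(L3) constrain each value $\nu(j)$ separately. They allow $\nu(j)=j$ exactly when $j$ starts no arc of $\lambda$ or $\mu$. A lift therefore exists if and only if the sets of allowed values for the other $j\in J$ have a system of distinct representatives. This is a matching criterion of the kind found in \cite{LT}.
\end{remark}

\section{Antipode on the supercharacter basis}\label{sec:antipode}

We first factor each coefficient of the antipode over runs. We then compute each factor with transfer matrices, and change coordinates so that the signs disappear.

\subsection{Reduction to one run}

Let $\emptyset\ne R\subseteq K$, and let $\mu\in\cS_R$ have atoms $A_1<\dots<A_m$. For $i\le j$, put $r_{i,j}=r(J,\mu_J)$ with $J=A_i\cup\dots\cup A_j$. Define
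\begin{equation}\label{eq:z}
z(R,\mu)=\sum_{0=i_0<i_1<\dots<i_\ell=m}(-1)^{m-\ell}\prod_{h=1}^{\ell}r_{i_{h-1}+1,\,i_h}\ \in\ZZ[q].
\end{equation}

\begin{lemma}\label{lem:runs}
The coefficient of $\chi^{(\phi,\mu)}$ in $S(\chi^\lambda)$ is zero unless each arc of $\mu$ lies within a run of $\phi$. In that case it is $(-1)^{\at(\phi,\mu)}\prod_R z(R,\mu_R)$, where $R$ ranges over the runs of $\phi$.
\end{lemma}

\begin{proof}
By \eqref{eq:coproduct}, a set composition $(J_1,\dots,J_\ell)$ contributes to this coefficient in \eqref{eq:takeuchi} only if $\phi=\tau|_{J_1}\cdots\tau|_{J_\ell}$ and $\mu=\bigcup_i\mu_{J_i}$. Its contribution is then $(-1)^\ell\prod_ir(J_i,\mu_{J_i})$. Such compositions exist only if each arc lies within a run. They are obtained by cutting each run, independently, between some of its consecutive atoms.
\end{proof}

\subsection{Transfer matrices}

Keep $R$, $\mu$ and $A_1,\dots,A_m$ as above. By a lift of $A_i$ we mean a lift of $(A_i,\mu_{A_i})$. Put $N_0=N_m=\emptyset$, and for $0<i<m$ let
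\[
N_i=\{l\mid j\arc l\in\lambda,\ j\le\max A_i,\ l\ge\min A_{i+1}\}.
\]
Let $P\subseteq N_{i-1}$, which we think of as the set of endpoints already taken by earlier atoms. For a lift $\nu$ of $A_i$, put $\wt_P(\nu)=0$ if $P$ meets $A_i\cup\re(\nu)$. Otherwise, let $\wt_P(\nu)$ be the monomial obtained from \eqref{eq:weight} by replacing each $T_j(\nu)$ with $P\cup T_j(\nu)$. For $Q\subseteq N_i$, define
\[
M_i(P,Q)=\sum_{\substack{\nu\text{ a lift of }A_i\\ (P\cup\,\re(\nu))\cap N_i=Q}}\wt_P(\nu).
\]

\begin{lemma}\label{lem:transfer}
Define $f_i(P)$ for $P\subseteq N_{i-1}$ by $f_m(P)=M_m(P,\emptyset)$ and
\begin{equation}\label{eq:recursion}
f_i(P)=\sum_{Q\subseteq N_i}M_i(P,Q)\big(f_{i+1}(\emptyset)-f_{i+1}(Q)\big)\qquad\text{for }1\le i<m.
\end{equation}
Then $z(R,\mu)=f_1(\emptyset)$.
\end{lemma}

\begin{proof}
Let $J=A_i\cup\dots\cup A_j$. Split a set of arcs with left endpoints in $J$ as $\nu=\nu_i\cup\dots\cup\nu_j$, according to the atom that contains the left endpoint. No arc of $\mu$ joins two atoms. Hence $\nu$ is a lift of $(J,\mu_J)$ if and only if each $\nu_h$ is a lift of $A_h$ and no right endpoint of $\nu_i\cup\dots\cup\nu_{h-1}$ lies in $A_h\cup\re(\nu_h)$.

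Only the earlier right endpoints that are at least $\min A_h$ affect this condition or the factors of \eqref{eq:weight} indexed by $A_h$. By (L1) they form a subset $P_{h-1}$ of $N_{h-1}$, with $P_{i-1}=\emptyset$ and $P_h=(P_{h-1}\cup\re(\nu_h))\cap N_h$. Each pair counted by $\inv$ lies in a single atom. Thus $\wt(\nu)=\prod_h\wt_{P_{h-1}}(\nu_h)$, and so
\[
r_{i,j}=\sum_{Q\subseteq N_j}(M_iM_{i+1}\cdots M_j)(\emptyset,Q).
\]
Expanding $f_1(\emptyset)$ now gives \eqref{eq:z}. The term $f_{i+1}(\emptyset)$ in \eqref{eq:recursion} corresponds to a cut after $A_i$, and the term $-f_{i+1}(Q)$ to the absence of one.
\end{proof}

\subsection{A positivity lemma}

Let $\cC=\QQ_{\ge0}[q-4]$. This set is closed under sums and products, and it contains all monomials. A monomial minus a rational constant lies in $\cC$ as soon as it is nonnegative at $q=4$.

For $P\subseteq N_{i-1}$ and $Q\subseteq N_i$, let
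\[
Z_i(P)=\sum_{Q}M_i(P,Q),\qquad\qquad Y_i(P)=\sum_{Q\ne\emptyset}M_i(P,Q),
\]
\[
\varepsilon_i(P,Q)=\begin{cases}M_i(P,Q)&\text{if $Q=P\cap N_i$ and $|Q|=1$,}\\0&\text{otherwise,}\end{cases}
\]
and
\[
\Gamma_i(P)=Y_i(\emptyset)-4Y_i(P)+2\sum_Q\varepsilon_i(P,Q).
\]
The idea of the next lemma is that each endpoint already taken costs an atom at least a factor $q$. The correction $\varepsilon_i$ makes up for the lifts that pass nothing on to the next atom.

\begin{lemma}\label{lem:positive}
Let $1\le i\le m$.
\begin{enumerate}
\item If $\emptyset\ne P\subseteq N_{i-1}$ and $Q\subseteq N_i$, then
\[
Z_i(\emptyset)-2Z_i(P),\qquad M_i(\emptyset,Q)-2\varepsilon_i(P,Q)\qquad\text{and}\qquad\Gamma_i(P)
\]
belong to $\cC$.
\item If $A_i$ has a lift and $N_i\ne\emptyset$, then $Y_i(\emptyset)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=A_i$, $N=N_i$, $d=|N|$ and $j=\max A$. The \emph{stem} of a lift of $A$ is the set of its arcs that do not start at $j$. We prove the lemma one stem at a time. Write $Z_\sigma$, $Y_\sigma$ and $\Gamma_\sigma$ for the contributions of the lifts with stem $\sigma$ to $Z_i$, $Y_i$ and $\Gamma_i$. For now, $P$ may be empty.

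Since $j$ is the last element of $A$, conditions (L2) and (L3) do not restrict $\nu(j)$, and the first two factors of \eqref{eq:weight} do not depend on it. So the lifts with stem $\sigma$ correspond to the $\re(\sigma)$-options of $j$.

Call $\sigma$ \emph{blocked} if $P$ meets $A\cup\re(\sigma)$. All of its lifts then have $\wt_P=0$. Suppose that $\sigma$ is not blocked. The elements of $P$ end arcs of $\lambda$ that start before $A$, and $j\notin P$, so $\lambda(j)\notin P$. The lifts with stem $\sigma$ and $\wt_P\neq0$ therefore correspond to the $(P\cup\re(\sigma))$-options of $j$, and for them
\[
\wt_P(\nu)=w_P(\sigma)\,\rho_j\big(P\cup\re(\sigma),\nu(j)\big)
\]
with a monomial $w_P(\sigma)$. If $h\in A$, $x\in P$ and $h<x$, then $x\in O_h$. It follows that
\[
w_\emptyset(\sigma)=q^c\,w_P(\sigma),\qquad\text{where}\quad c=\#\{(h,x)\in A\times P\mid h<x<\sigma(h)\}.
\]
By \eqref{eq:telescope}, $Z_\sigma(P)$ is a monomial and
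\begin{equation}\label{eq:cost}
Z_\sigma(\emptyset)=q^eZ_\sigma(P),\qquad\text{where}\quad e=c+|P\cap O_j|.
\end{equation}

We claim that $e\ge|P|$. Let $x\in P$. If $x>j$, then $x\in O_j$. Otherwise $x$ lies strictly between two consecutive elements of $A$, because $x\ge\min A$ and $x\notin A$. As $A$ is an atom, some $h\in A$ has $h<x<\mu(h)$. By (L2) we have $\mu(h)\le\sigma(h)$, so $(h,x)$ is counted by $c$. This proves the claim.

Call an unblocked stem \emph{long} if $\re(\sigma)\cup\{\lambda(j)\}$ meets $N$, and \emph{short} otherwise. Every lift with a long stem has a right endpoint in $N$. For such a stem, $Y_\sigma(\emptyset)=Z_\sigma(\emptyset)$ and $Y_\sigma(P)=Z_\sigma(P)$, and nothing is contributed to $\varepsilon_i(P,Q)$.

If $\sigma$ is short, then $N$ consists of the $d$ largest elements of $O_j\setminus\re(\sigma)$, and all of them exceed $\lambda(j)$. Let $W$ be the sum of $\wt_P(\nu)$ over the lifts with stem $\sigma$ and $\nu(j)\notin N$. This is the contribution of $\sigma$ to $M_i(P,P\cap N)$. By \eqref{eq:telescope}, it is the monomial
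\[
W=w_P(\sigma)\,t^{\delta_j}q^{|O_j\setminus(N\cup P\cup\,\re(\sigma))|}.
\]
With $s=|P\cap N|\le e$, equations \eqref{eq:telescope} and \eqref{eq:cost} give
\[
Z_\sigma(P)=q^{d-s}W,\qquad Y_\sigma(\emptyset)=(1-q^{-d})Z_\sigma(\emptyset)=q^{e-s}(q^d-1)W .
\]
Moreover $Y_\sigma(P)=Z_\sigma(P)-W$ if $s=0$, and $Y_\sigma(P)=Z_\sigma(P)$ if $s>0$.

For $P=\emptyset$ no stem is blocked, and these formulas show that $Y_\sigma(\emptyset)$ is positive for $q>1$ whenever $d>0$. This proves (2).

Now let $P\ne\emptyset$, so that $e\ge1$ for every unblocked stem. A stem contributes $Z_\sigma(\emptyset)$ to $Z_i(\emptyset)-2Z_i(P)$ if it is blocked, and $(q^e-2)Z_\sigma(P)$ otherwise. Both belong to $\cC$.

For the second polynomial in (1), we may assume that $Q=P\cap N=\{x\}$. Only the short stems contribute to $\varepsilon_i(P,Q)$, and each contributes its $W$. The lift with the same stem and $\nu(j)=x$ is counted in $M_i(\emptyset,Q)$. Its weight is
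\[
w_\emptyset(\sigma)\,t^{\delta_j+1}q^{\#\{l\in O_j\setminus\re(\sigma)\,\mid\, l<x\}}=tq^aW
\]
for some $a\ge0$. The two terms combine to $(tq^a-2)W\in\cC$, and the remaining terms of $M_i(\emptyset,Q)$ are monomials.

Finally, the formulas above show that $\Gamma_\sigma(P)$ equals
\begin{equation}\label{eq:Gamma}
\begin{cases}
Y_\sigma(\emptyset)&\text{$\sigma$ blocked,}\\
(q^e-4)\,Z_\sigma(P)&\text{$\sigma$ long,}\\
(q^e-4)(q^d-1)\,W&\text{$\sigma$ short, $s=0$,}\\
\big((q^{e-1}-1)(q^d-1)+q^{d-1}(q-4)+1\big)W&\text{$\sigma$ short, $s=1$,}\\
\big((q^{e-s}-1)(q^d-1)+q^{d-s}(q^s-5)+(q^{d-s}-1)\big)W&\text{$\sigma$ short, $s\ge2$.}
\end{cases}
\end{equation}
Each of these belongs to $\cC$.
\end{proof}

\subsection{The cancellation free formula}

We attach to $(R,\mu)$ a weighted directed graph $G(R,\mu)$ with levels $0,1,\dots,m$. The vertices at level $i$ are the subsets $Q\subseteq N_i$, together with a second copy $\overline Q$ of each nonempty subset. Levels $0$ and $m$ thus have the single vertex $\emptyset$.

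For $1\le i<m$, the edges from level $i-1$ to level $i$ have the following weights, where $Q\ne\emptyset$:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
&\text{to }\emptyset&\text{to }Q&\text{to }\overline Q\\\hline
\text{from }P&\tfrac12Y_i(P)&0&M_i(P,Q)\\
\text{from }\overline P&\tfrac14\Gamma_i(P)&\ M_i(P,Q)-\varepsilon_i(P,Q)\ &\tfrac12M_i(\emptyset,Q)-\varepsilon_i(P,Q)
\end{array}
\]
The edge into level $m$ has weight $Z_m(P)$ from $P$, and weight $\frac12Z_m(\emptyset)-Z_m(P)$ from $\overline P$. A \emph{path} goes from level $0$ to level $m$, and its weight is the product of the weights of its edges.

All the edge weights lie in $\cC$. Indeed, $M_i(P,Q)-\varepsilon_i(P,Q)$ is either $M_i(P,Q)$ or $0$. The proof of Lemma~\ref{lem:positive} carries out the other subtractions explicitly, and leaves sums of terms in $\cC$ such as \eqref{eq:Gamma}.

Call a pair $(\phi,\mu)$, with $\phi\in L[K]$ and $\mu\in\cS^\phi$, \emph{$\lambda$-admissible} if:
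\begin{enumerate}
\item[(a)] each arc of $\mu$ lies within a run of $\phi$;
\item[(b)] each atom of $(\phi,\mu)$ has a lift;
\item[(c)] whenever $A<A'$ are consecutive atoms in the same run, some $j\arc l\in\lambda$ has $j\le\max A$ and $l\ge\min A'$.
\end{enumerate}

\begin{theorem}\label{thm:main}
For every prime power $q$ and every $\lambda\in\cS^\tau$,
\[
S(\chi^{(\tau,\lambda)})=\sum_{\substack{(\phi,\mu)\\ \lambda\text{-admissible}}}(-1)^{\at(\phi,\mu)}\,c_{\phi,\mu}(q)\,\chi^{(\phi,\mu)},
\]
where
\[
c_{\phi,\mu}=\prod_{R\text{ a run of }\phi}\ \ \sum_{\gamma\text{ a path in }G(R,\mu_R)}\wt(\gamma).
\]
Every path weight lies in $\QQ_{\ge0}[q-4]$. For every admissible pair, $c_{\phi,\mu}\in\ZZ_{\ge0}[q-4]$ and $c_{\phi,\mu}(4)>0$. In particular, for $q\ge4$ the formula is cancellation free, and $\chi^{(\phi,\mu)}$ occurs if and only if $(\phi,\mu)$ is $\lambda$-admissible.
\end{theorem}

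\begin{proof}
By Lemma~\ref{lem:runs}, we may assume (a) and consider one run $R$, with atoms $A_1,\dots,A_m$. For $P\ne\emptyset$, put
\[
f_i(\overline P)=\tfrac12f_i(\emptyset)-f_i(P).
\]
We claim that, for each vertex $v$ at level $i-1$, the total weight of the walks from $v$ to level $m$ is $f_i(v)$. For $i=m$ this is the definition of the last edges, since $N_m=\emptyset$.

Let $i<m$ and write $f=f_{i+1}$. The term $Q=\emptyset$ of \eqref{eq:recursion} vanishes. With sums over nonempty $Q\subseteq N_i$, we can therefore write \eqref{eq:recursion} in two ways:
\begin{align*}
f_i(P)&=\tfrac12Y_i(P)f(\emptyset)+\sum_QM_i(P,Q)f(\overline Q),\\
f_i(P)&=Y_i(P)f(\emptyset)-\sum_QM_i(P,Q)f(Q).
\end{align*}
The first is the upper row of the table. Using the first for $f_i(\emptyset)$ and the second for $f_i(P)$, we get
\begin{align*}
f_i(\overline P)={}&\big(\tfrac14Y_i(\emptyset)-Y_i(P)\big)f(\emptyset)\\
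&+\sum_QM_i(P,Q)f(Q)+\tfrac12\sum_QM_i(\emptyset,Q)f(\overline Q).
\end{align*}
Adding the identity
\[
0=\sum_Q\varepsilon_i(P,Q)\big(\tfrac12f(\emptyset)-f(Q)-f(\overline Q)\big)
\]
gives the lower row of the table. The claim follows by downward induction on $i$.

By Lemma~\ref{lem:transfer}, the sum over all paths is $z(R,\mu_R)$. It lies in $\cC$ by Lemma~\ref{lem:positive}(1) and in $\ZZ[q]$ by \eqref{eq:z}, hence in $\ZZ_{\ge0}[q-4]$.

If some $A_i$ has no lift, or if $N_i=\emptyset$ for some $0<i<m$, then $f_i$ vanishes identically. So does $f_1$, by \eqref{eq:recursion}. Hence the pairs that violate (b) or (c) have coefficient zero. Otherwise, the path that visits $\emptyset$ at every level has weight
\[
2^{1-m}\,Y_1(\emptyset)\cdots Y_{m-1}(\emptyset)\,Z_m(\emptyset).
\]
By (b) and Lemma~\ref{lem:positive}(2), each $Y_i(\emptyset)$ and $Z_m(\emptyset)$ is a nonempty sum of monomials. So this weight is positive at $q=4$.
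\end{proof}

\begin{example}
Let $\lambda=\{1\arc n\}$, $\phi=\tau$ and $\mu=\emptyset$. Then $N_i=\{n\}$ for $0<i<n$, and the paths of nonzero weight use only the vertices $\emptyset$ and $\overline{\{n\}}$. We find
\[
c_{\tau,\emptyset}=\begin{pmatrix}t/2&t\end{pmatrix}
\begin{pmatrix}t/2&t\\(q-3)/4&(q-3)/2\end{pmatrix}^{n-2}
\begin{pmatrix}1\\1/2\end{pmatrix}=t(q-2)^{n-2},
\]
in agreement with \cite[Section 6.3]{BBT}.
\end{example}

\subsection{Sharpness of the bound}

For a single arc, the coefficients found in \cite{BBT} are, up to sign, products of powers of $q$, $q-1$ and $q-2$. They do not change sign for $q\ge2$. This behaviour does not persist.

\begin{proposition}\label{prop:sharp}
Let $n\ge3$ and $\lambda=\{j\arc(j+2)\mid1\le j\le n-2\}$. Then $(\tau,\emptyset)$ is $\lambda$-admissible, and
\[
c_{\tau,\emptyset}(q)=(tq)^{n-2}\sum_{0\le k\le n/2}\binom{n-k}{k}(-q)^{-k}.
\]
For every real $q$ with $1<q<4$, this is negative for some $n$.
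\end{proposition}

\begin{proof}
Admissibility is immediate. We evaluate \eqref{eq:z} with $R=[n]$, where the atoms are the singletons. By \eqref{eq:telescope}, $r(\{j\},\emptyset)=D_j$. If $J$ is an interval with $|J|\ge3$ and least element $j$, then (L1) forces $\nu(j)=j+2$ and (L3) fails, so $r(J,\emptyset)=0$.

Since $y_\lambda(j,j+1)=0$, the restriction of $\chi^\lambda$ to the group $U_{\{j,j+1\}}$ of order $q$ is a multiple of the regular character. By \eqref{eq:restriction}, $r(\{j,j+1\},\emptyset)=D_jD_{j+1}/q$. There are $\binom{n-k}{k}$ ways to cut $[n]$ into $k$ pairs and $n-2k$ singletons, and $\prod_jD_j=(tq)^{n-2}$. This gives the formula.

The sum $H_n$ in the statement satisfies $H_0=H_1=1$ and $H_n=H_{n-1}-H_{n-2}/q$. If $q=4\cos^2\theta$ with $0<\theta<\pi/3$, it follows that
\[
H_n=q^{-n/2}\,\frac{\sin((n+1)\theta)}{\sin\theta}.
\]
The least $n$ with $(n+1)\theta>\pi$ is at least $3$, and it has $H_n<0$.
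\end{proof}

\begin{remark}
For $q=2$, the values of $c_{\tau,\emptyset}$ at $n=3$ and $n=4$ are $0$ and $-1$. For $q=3$, the values at $n=5$ and $n=6$ are $0$ and $-48$. So the sign rule and the description of the support in Theorem~\ref{thm:main} each hold for all $\lambda$ if and only if $q\ge4$. The same polynomials are positive for $q\ge4$, so no other choice of signs works for all $q$ either.
\end{remark}

\section{Antipode in the Hopf algebra $\Pi$}\label{sec:Pi}

The Hopf algebra $\overline{\mathcal K}(\scf)\cong\Pi$ is obtained by forgetting the names of the elements \cite{ABT,BBT}. The image of $\chi^{(\phi,\mu)}$ is $\chi^{\mathrm{st}(\phi,\mu)}$, where $\mathrm{st}(\phi,\mu)$ replaces each endpoint in $\mu$ by its position in $\phi$. This map commutes with the antipodes. It also preserves the number of atoms, so the terms of Theorem~\ref{thm:main} that it identifies carry the same sign.

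\begin{corollary}\label{cor:Pi}
In $\Pi$, for every $\lambda\in\cS_{[n]}$,
\[
S(\chi^\lambda)=\sum_{\eta\in\cS_{[n]}}(-1)^{\at(\tau,\eta)}\,C_{\lambda,\eta}(q)\,\chi^\eta,
\qquad
C_{\lambda,\eta}=\sum_{\substack{(\phi,\mu)\ \lambda\text{-admissible}\\ \mathrm{st}(\phi,\mu)=\eta}}c_{\phi,\mu}.
\]
Each $C_{\lambda,\eta}$ lies in $\ZZ_{\ge0}[q-4]$, and the formula is cancellation free for $q\ge4$.
\end{corollary}

The coefficient of the trivial character has the expected sign for every $q$.

\begin{proposition}\label{prop:acyclic}
Let $X$ be a uniformly random matrix of type $\lambda$. Let $a(X)$ be the number of acyclic orientations of the graph on $[n]$ whose edges are the pairs $j<k$ with $X_{jk}\ne0$. For every prime power $q$,
\[
C_{\lambda,\emptyset}(q)=\chi^\lambda(1)\,\EE\,a(X)>0.
\]
\end{proposition}

\begin{proof}
Average \eqref{eq:orbit} over $U_{J_1}\times\dots\times U_{J_\ell}$. This shows that the multiplicity of the trivial character in $\Delta_{J_1,\dots,J_\ell}(\chi^\lambda)$ is $\chi^\lambda(1)$ times the probability that every $J_i$ is an independent set of the graph. For a fixed graph, the sum of $(-1)^\ell$ over the set compositions into $\ell$ independent sets is the value of the chromatic polynomial at $-1$. By Stanley's theorem \cite{St}, this value is $(-1)^na(X)$. Now apply \eqref{eq:takeuchi}.
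\end{proof}

\begin{remark}
By Proposition~\ref{prop:acyclic}, the examples of Proposition~\ref{prop:sharp} do not descend to $\Pi$. We have not decided whether $C_{\lambda,\eta}(q)\ge0$ for all $\lambda$ and $\eta$ when $q=2$ or $q=3$.
\end{remark}

\section{Antipode on the labelled supercharacters}\label{sec:labels}

In the theory of Andr\'e and Yan, which is the one used in \cite{AIM,ABT}, each arc carries a label in $\FF_q^\times$. The labels are the nonzero entries of $E_\lambda$. Formula \eqref{eq:orbit} holds with $B$ replaced by its unipotent subgroup, and \eqref{eq:degree} holds without the power of $t$. The normalized character values still factor over the arcs of $\eta$ as in \eqref{eq:values}, and the product is still concatenation \cite{AIM,DI,Th}.

Let $\lambda$ and $\mu$ be labelled. We regard a lift $\nu$ as unlabelled, and form intersections without regard to labels. Call $\nu$ \emph{consistent} if each arc of $\lambda\cap\mu\cap\nu$ has the same label in $\lambda$ as in $\mu$. Put
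\[
\widetilde{\wt}(\nu)=t^{|\lambda\cap\mu\cap\nu|-\sum_{j\in J}\delta_j}\,\wt(\nu).
\]
This is a monomial: its exponent of $t$ is the number of $j\in J$ with $\nu(j)>\max(\lambda(j),\mu(j))$.

\begin{theorem}
Formula \eqref{eq:coproduct}, Theorem~\ref{thm:main} and Corollary~\ref{cor:Pi} hold for the labelled supercharacters and their Hopf algebra, provided that only consistent lifts are used, with the weights $\widetilde{\wt}$. In the Hopf monoid, the sign rule again fails for $q=2$ and $q=3$.
\end{theorem}

\begin{proof}
Repeat the proof of Lemma~\ref{lem:rows} with $g$ unipotent. The probabilities of the unlabelled types are unchanged, and the labels of the type are the last nonzero entries of the reduced rows. An arc of $\lambda\cap\nu$ keeps its label. Given $\nu$, the labels of its other arcs are independent and uniform in $\FF_q^\times$. The same holds for the deletion of columns, which passes from $\nu$ to $\mu$.

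Given the unlabelled $\nu$ and $\mu$, a prescribed labelling of $\mu$ therefore has probability $t^{|\lambda\cap\mu\cap\nu|-|\mu|}$ if $\nu$ is consistent, and $0$ otherwise. The new degrees replace $D_j$ by $t^{-\delta_j}D_j$ and $\chi_J^\mu(1)$ by $t^{-|\mu|}\chi_J^\mu(1)$. So \eqref{eq:probability} yields \eqref{eq:coproduct} with the weights $\widetilde{\wt}$.

Both consistency and the new power of $t$ are determined separately at each $j\in J$, so Lemmas~\ref{lem:runs} and~\ref{lem:transfer} are unaffected. The last element $j$ of an atom starts no arc of $\mu$. There, consistency imposes nothing, and the weights of all options are divided by the same factor $t^{\delta_j}$. The proof of Lemma~\ref{lem:positive} therefore applies with this factor removed, and the theorem and its corollary follow as before. Finally, the coefficient in Proposition~\ref{prop:sharp} is simply divided by $t^{n-2}$.
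\end{proof}

\end{document}
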